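# Levy algebras in the power set modulo small

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mu$ be a singular cardinal with $\kappa=\mathrm{cf}(\mu)>\aleph_0$, let $\mathbb P_\mu=([\mu]^\mu,\supseteq)$, and let $\mathbb Q_\mu$ be the forcing with the closed members of $\mathbb P_\mu$. We prove in ZFC that $\mathbb Q_\mu$ is equivalent to $\mathbb P_\kappa\times\mathrm{Levy}(\aleph_0,\lambda_*)$, where $\lambda_*=\mathbf U_{J^{\rm bd}_\kappa}(\mu)$. So this Levy algebra embeds naturally into the completion of $\mathbb P_\mu$, whatever $2^\kappa$ is. Shelah proved that $\mathbb Q_\mu$ is equivalent to $\mathrm{Levy}(\aleph_0,\lambda_*)$ when $2^\kappa<\mu$. We show that this holds exactly when $\mathbb P_\kappa$ has density $\le\lambda_*$, and that it can fail. We also embed $\mathrm{Levy}(\aleph_0,\chi)$ for every regular $\chi$ such that some $\chi$ members of $[\mu]^\mu$ have pairwise intersections of size bounded below $\mu$. For regular uncountable $\kappa$, we embed $\mathrm{Levy}(\aleph_0,\mathfrak b_\kappa)$ into the completion of $\mathbb P_\kappa$.

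## §0 Introduction

Forcing with the Boolean algebra $\mathcal P(\mu)/[\mu]^{<\mu}$ amounts to forcing with $\mathbb P_\mu=([\mu]^\mu,\supseteq)$, where smaller sets are stronger conditions. For singular $\mu$, let $\mathbb Q_\mu$ consist of the conditions which are closed in the order topology of $\mu$. We write $\mathbb P\equiv\mathbb Q$ when the completions are isomorphic, and $\mathbb P\lessdot\mathbb Q$ when the completion of $\mathbb P$ is isomorphic to a complete subalgebra of that of $\mathbb Q$. The density of the completion is $d(\mathbb P)$, and $\mathrm{Levy}(\aleph_0,\chi)$ is the tree ${}^{\omega>}\chi$.

A forcing may make $\chi$ countable without containing the Levy algebra, as minimal collapses show (see [Ab]). For $\mu$ of uncountable cofinality we consider two questions raised in [Sh 861, §0].

$\otimes$ (a) For which $\chi$ do we have $\mathrm{Levy}(\aleph_0,\chi)\lessdot\mathbb P_\mu$?

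$\phantom{\otimes}$ (b) Does the embedding come from a natural forcing, such as $\mathbb Q_\mu$?

For $\mu>\kappa=\mathrm{cf}(\mu)$, let $\lambda_*=\mathbf U_{J^{\rm bd}_\kappa}(\mu)$ be the least size of a family $\mathcal P\subseteq[\mu]^{\le\kappa}$ such that for each $g:\kappa\to\mu$ some $A\in\mathcal P$ satisfies $|g^{-1}[A]|=\kappa$. The earlier results closest to ours are these (see also the summary in [Ku, §2]).

$\boxtimes$ (i) Balcar, Simon [BaSi88]: for regular uncountable $\kappa$, $\mathbb P_\kappa$ collapses $\mathfrak b_\kappa$ to $\aleph_0$. In [BaSi95] they conjectured that $\mathbb P_\mu$ collapses $\mu^+$ to $\aleph_0$ when $\mu>\mathrm{cf}(\mu)>\aleph_0$.

$\phantom{\boxtimes}$ (ii) Kojman, Shelah [KjSh 720]: if $\mu>\mathrm{cf}(\mu)=\aleph_0$, then $\mathrm{Levy}(\aleph_1,\mu^{\aleph_0})\equiv\mathbb Q_\mu\lessdot\mathbb P_\mu$.

$\phantom{\boxtimes}$ (iii) Shelah [Sh 861]: if $\kappa=\mathrm{cf}(\mu)>\aleph_0$ and $2^\kappa<\mu$, then $\mathrm{Levy}(\aleph_0,\lambda_*)\equiv\mathbb Q_\mu\lessdot\mathbb P_\mu$.

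$\phantom{\boxtimes}$ (iv) Shelah [Sh 861]: if $\mu$ is regular uncountable or is as in (iii), then $\mathbb P_\mu$ makes each of its antichains countable. He conjectured this for all $\mu$ of uncountable cofinality.

We determine $\mathbb Q_\mu$ with no assumption on cardinal arithmetic. By 2.4:

**0.1 Theorem.** *If $\mu>\kappa=\mathrm{cf}(\mu)>\aleph_0$, then*
$$\mathbb Q_\mu\equiv\mathbb P_\kappa\times\mathrm{Levy}(\aleph_0,\lambda_*).$$
*In particular $\mathrm{Levy}(\aleph_0,\lambda_*)\lessdot\mathbb Q_\mu\lessdot\mathbb P_\mu$.*

This gives the exact range of $\boxtimes$(iii), and a full answer to $\otimes$(a) for $\mathbb Q_\mu$. By 2.5 and 2.6:

**0.2 Theorem.** *Let $\mu>\kappa=\mathrm{cf}(\mu)>\aleph_0$.*

1) *$\mathrm{Levy}(\aleph_0,\chi)\lessdot\mathbb Q_\mu$ iff $\mathbb Q_\mu$ has an antichain of size $\chi$, for every infinite $\chi$.*

2) *$\mathbb Q_\mu\equiv\mathrm{Levy}(\aleph_0,\lambda_*)$ iff $d(\mathbb P_\kappa)\le\lambda_*$.*

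3) *Consistently, $\mathbb Q_\mu$ is not equivalent to $\mathrm{Levy}(\aleph_0,\chi)$ for any $\chi$.*

Baumgartner [Ba, §6] forced large antichains in $\mathbb P_\mu$ whose members have uniformly small intersections. Such antichains also give Levy algebras. By 3.5:

**0.3 Theorem.** *Let $\mu>\mathrm{cf}(\mu)>\aleph_0$, let $\nu<\mu$, and let $\chi$ be regular. If there are $\chi$ members of $[\mu]^\mu$ with pairwise intersections of size $\le\nu$, then $\mathrm{Levy}(\aleph_0,\chi)\lessdot\mathbb P_\mu$.*

By 4.4, the collapse in $\boxtimes$(i) comes from an embedding too.

**0.4 Theorem.** *If $\kappa$ is regular uncountable, then $\mathrm{Levy}(\aleph_0,\mathfrak b_\kappa)\lessdot\mathbb P_\kappa$.*

Thus $\mathrm{Levy}(\aleph_0,\mu^+)\lessdot\mathbb P_\mu$ for every $\mu$ of uncountable cofinality. The collapses conjectured in $\boxtimes$(i) and (iv) follow from the proof of 0.1; see 3.3. We do not settle $\otimes$(a) for arbitrary antichains of $\mathbb P_\mu$; see 4.5.

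The proof of $\boxtimes$(iii) uses $2^\kappa<\mu$ to represent $\lambda_*$ by true cofinalities, and then diagonalizes using scales. We first force with $\mathbb P_\kappa$, and diagonalize in the resulting ill-founded ultrapower. Scales are replaced by covering numbers computed outside that ultrapower. The use of accumulation points and club guessing is due to [KjSh 720], where a generic ultraproduct is also studied. The functions in 3.1 come from [Sh 861, §1]. In §4 we modify the tree of [BaSi88], as presented in [Sh 861, §2].

## §1 Forcing with closed sets is a two-step iteration

We quote three results.

**1.1 Fact.** 1) ([Sh 861, §2, Main Claim]) If $\kappa$ is regular uncountable and $\mathbb P_\kappa$ has an antichain of size $\chi$, then $\mathbb P_\kappa$ forces $|\chi|\le\aleph_0$.

2) (Club guessing, [Sh:g, III]) For regular $\theta$ there is $\langle c_\gamma:\gamma<\theta^{++},\ \mathrm{cf}(\gamma)=\theta\rangle$ such that $c_\gamma$ is a club of $\gamma$ of order type $\theta$, and each club of $\theta^{++}$ includes some $c_\gamma$.

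3) ([J, 26.7]; for $\tau=\aleph_0$, the uniqueness of Cohen forcing) If $\tau$ is infinite and $\mathbb P$ is atomless, has density $\le\tau$ and forces $|\tau|=\aleph_0$, then $\mathbb P\equiv\mathrm{Levy}(\aleph_0,\tau)$.

By (3), the Levy algebra is isomorphic to its restriction to any nonzero element. Hence $\mathrm{Levy}(\aleph_0,\chi)\lessdot\mathbb P$ whenever $\mathbb P$ forces that there is a $\mathrm{Levy}(\aleph_0,\chi)$-generic filter over the ground model.

**1.2 Hypothesis** (through §3). $\mu>\kappa=\mathrm{cf}(\mu)>\aleph_0$.

**1.3 Choice/Definition.** 1) Fix an increasing continuous sequence $\bar\mu=\langle\mu_i:i<\kappa\rangle$ of cardinals above $\kappa$ with limit $\mu$. Let $I_i=(\mu_i,\mu_{i+1}]$.

2) For $x\subseteq\mu$ let $\mathrm{acc}(x)=\{\delta<\mu:\delta=\sup(x\cap\delta)>0\}$. So $x$ is closed iff $\mathrm{acc}(x)\subseteq x$.

Note that $\lambda_*>\mu$. Indeed, given $A_\alpha\in[\mu]^{\le\kappa}$ for $\alpha<\mu$, choose $g(i)\in\mu\setminus\bigcup_{\alpha<\mu_i}A_\alpha$. Then each $g^{-1}[A_\alpha]$ is bounded.

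**1.4 Claim.** *Let $\theta$ be regular, $\kappa<\theta<\mu$.*

1) *For each closed $r\subseteq\mu$ there is a family $\mathcal C(r,\theta)$ of at most $|r|$ closed subsets of $r$, each of order type $\theta+1$, such that every closed $s\subseteq r$ of size $\ge\theta^{++}$ includes one of them.*

2) *If $x\subseteq\mu$ is uncountable, then $\mathrm{acc}(x)$ is closed and has size $|x|$. For each infinite closed $r\subseteq\mathrm{acc}(x)$ there is $y\subseteq x$ with $|y|=|r|$ and $\mathrm{acc}(y)\subseteq r$.*

3) *Let $u<\theta$ be an infinite cardinal, and let $F$ be a family of at most $u$ closed sets of order type $\theta+1$. There are pairwise disjoint closed sets $D(\xi,\eta,C)\subseteq C$ of size $u$, for $\xi<\theta$, $\eta<u$ and $C\in F$.*

*Proof.* 1) For each $\delta\in\mathrm{acc}(r)$ of cofinality $\theta^{++}$, fix an increasing continuous $e_\delta:\theta^{++}\to r\cap\delta$ with cofinal range. Let $\mathcal C(r,\theta)$ consist of the sets $e_\delta[c_\gamma\cup\{\gamma\}]$, with $c_\gamma$ from 1.1(2). There are at most $|r|$ of these.

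Given $s$, let $\delta$ be the supremum of its first $\theta^{++}$ members. Then $\delta<\mu$, since $\mathrm{cf}(\delta)\ne\kappa$. The set $e_\delta^{-1}[s]$ is a club of $\theta^{++}$, so it includes some $c_\gamma\cup\{\gamma\}$.

2) The first assertion is clear. Form $y$ by choosing one point of $x$ strictly between each two consecutive members of $r$. Any two points of $y$ are separated by a point of $r$, so $\mathrm{acc}(y)\subseteq\mathrm{acc}(r)\subseteq r$.

3) List the triples in order type $\le\theta$. When we reach $(\xi,\eta,C)$, fewer than $\theta$ ordinals have been used. So $C$ has an unused interval of order type $u+1$. Take it as $D(\xi,\eta,C)$. $\square_{1.4}$

By 1.4(2), $p\mapsto\mathrm{acc}(p)$ projects $\mathbb P_\mu$ onto a dense subset of $\{q\in\mathbb Q_\mu:q\subseteq\mathrm{acc}(\mu)\}$. The increasing enumeration of $\mathrm{acc}(\mu)$ identifies the latter forcing with $\mathbb Q_\mu$. This is the natural embedding $\mathbb Q_\mu\lessdot\mathbb P_\mu$ of [KjSh 720].

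**1.5 Definition.** Let $G\subseteq\mathbb P_\kappa$ be generic over $V$, and work in $V[G]$.

1) $N$ is the ultrapower of $(H((2^\mu)^+),\in)^V$ by $G$, formed with functions from $V$ whose domain is in $G$. The canonical elementary embedding is $j$.

2) For $x\in N$ let $x^*=\{y\in N:N\models y\in x\}$. Operations on members of $N$, including $|x|$, are computed in $N$. The cardinality $|x^*|$ is computed in $V[G]$.

3) A cardinal $w$ of $N$ is *large* if $j(\alpha)<w<j(\mu)$ for every $\alpha<\mu$.

4) Let $I=[\langle I_i:i<\kappa\rangle]$. The forcing $\mathbb B$ consists of those $b\in N$ such that $b\subseteq I$ and $|b|$ is large. The forcing $\mathbb R$ consists of the members of $\mathbb B$ which are closed in $N$. In both, subsets are stronger.

Łoś's theorem holds: $a\in\mathbb P_\kappa$ forces $N\models\varphi([g])$ iff $\varphi(g(i))$ holds for all but boundedly many $i\in a$. In particular 1.4 is available inside $N$. Also, for a cardinal-valued $g:a\to\mu$, the condition $a$ forces $[g]$ to be large iff $g$ tends to $\mu$ along $a$.

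**1.6 Claim.** $\mathbb Q_\mu\equiv\mathbb P_\kappa*\dot{\mathbb R}$ *and* $\mathbb P_\mu\equiv\mathbb P_\kappa*\dot{\mathbb B}$.

*Proof.* Let $\mathbb S$ be the set of sequences $\bar r=\langle r_i:i\in a\rangle$ such that $a\in[\kappa]^\kappa$, each $r_i$ is a nonempty closed subset of $I_i$, and $|r_i|$ tends to $\mu$. A sequence is strengthened by shrinking its domain and its entries.

The closure of $\bigcup_{i\in a}r_i$ meets $I_i$ in $r_i$ when $i\in a$, and misses $I_i$ otherwise. So taking this closure is an isomorphism of $\mathbb S$ onto a subset of $\mathbb Q_\mu$. That subset is dense. For if $p\in\mathbb Q_\mu$, then $\sup_{i\ge i_0}|p\cap I_i|=\mu$ for each $i_0<\kappa$, so $\langle p\cap I_i:i\in a\rangle\in\mathbb S$ for a suitable $a$.

Next consider the order-preserving map $\bar r\mapsto(a,[\bar r])$ into $\mathbb P_\kappa*\dot{\mathbb R}$. Given $(a,\dot r)$, shrink $a$ until it forces $\dot r=[g]$ for a specific $g\in V$. By Łoś's theorem, the restriction of $g$ to a tail of $a$ is in $\mathbb S$. So the range is dense.

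Finally, suppose the images of $\bar r$ and $\bar s$ are compatible. Then the image of some $\bar t$ extends both. So $t_i\subseteq r_i\cap s_i$ on a tail of the domain of $\bar t$, and $\bar r,\bar s$ are compatible. The map is therefore a dense embedding.

For $\mathbb P_\mu$, omit "closed" and do not take closures. $\square_{1.6}$

**1.7 Claim.** *In $V[G]$, let $\tau=|\lambda_*|$.*

1) *$j(\kappa)^*$ is countable.*

2) *There is a countable set $\Theta$ of large regular cardinals of $N$ such that for each large $w$, some $\theta\in\Theta$ satisfies $\theta^{++}\le w$.*

3) *$|w^*|=|j(\mu)^*|=\tau$ for every large $w$.*

*Proof.* 1) In $V$, take a maximal family $\mathcal E$ of functions from unbounded subsets of $\kappa$ to $\kappa$, any two of which agree at fewer than $\kappa$ places. This is an antichain of $([\kappa\times\kappa]^\kappa,\supseteq)\cong\mathbb P_\kappa$. By 1.1(1) it is countable in $V[G]$. Every function from an unbounded subset of $\kappa$ to $\kappa$ agrees with a member of $\mathcal E$ on an unbounded set. So, by genericity, each member of $j(\kappa)^*$ is represented by a member of $\mathcal E$.

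2) Let $\Theta$ consist of the cardinals $(j(\bar\mu)_\varepsilon)^+$, where $\varepsilon\in j(\kappa)^*$ exceeds $j(i)$ for all $i<\kappa$. Suppose $a$ forces that $[g]$ is large. Choose increasing $i_\zeta\in a$, for $\zeta<\kappa$, with $g(i_\zeta)\ge\mu_\zeta^{+3}$. Then $\{i_\zeta:\zeta<\kappa\}$ forces that $\varepsilon=[i_\zeta\mapsto\zeta]$ gives the required $\theta$.

3) Let $\mathcal P$ witness the definition of $\lambda_*$. If $a\in[\kappa]^\kappa$ and $g:a\to\mu$, then $g^{-1}[A]$ is unbounded for some $A\in\mathcal P$. By genericity, $j(\mu)^*=\bigcup_{A\in\mathcal P}j(A)^*$. Each $j(A)^*$ is countable by (1). So $|w^*|\le|j(\mu)^*|\le\tau$.

For the converse, choose in $V$ a family $\mathcal A\subseteq[\mu]^\kappa$ which covers $\mu$ and is maximal subject to having pairwise intersections of size $<\kappa$. A function $g:\kappa\to\mu$ is either constant on an unbounded set or has range of size $\kappa$. In both cases $|g^{-1}[A]|=\kappa$ for some $A\in\mathcal A$. Hence $|\mathcal A|\ge\lambda_*$ in $V$.

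Let $w=[g]$ and $A\in\mathcal A$. Any condition forcing $[g]$ to be large has an extension $a$ with a one-to-one $h:a\to A$ such that $h(i)<g(i)$ for $i\in a$. So there is such an $h_A$ with domain in $G$. Then $[h_A]\in w^*\cap j(A)^*$. For every other $A'\in\mathcal A$ the set $h_A^{-1}[A']$ is bounded, so $[h_A]\notin j(A')^*$. Thus $A\mapsto[h_A]$ is one-to-one, and $|w^*|\ge\tau$. $\square_{1.7}$

## §2 The second step is the Levy collapse

We work in $V[G]$ until the end of 2.4, with $\tau$ and $\Theta$ as in 1.7.

**2.1 Definition.** 1) For large $u<w$, let $\mathrm{cv}(w,u)$ be the least cardinality of a family $\mathcal X\subseteq N$ such that $|x|\le u$ for each $x\in\mathcal X$ and $w^*\subseteq\bigcup_{x\in\mathcal X}x^*$. The family need not be coded in $N$, and $\mathrm{cv}(w,u)$ is a cardinal of $V[G]$.

2) A large $w$ is *good* if for every large $v<w$ there is a large $u<v$ with $\mathrm{cv}(w,u)\le\mathrm{cv}(v,u)$.

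The number $\mathrm{cv}(w,u)$ is infinite, since finite unions can be formed in $N$. If $y\in N$ and $|y|\le w$, an injection in $N$ shows that $y^*$ is covered by $\mathrm{cv}(w,u)$ sets $x^*$ with $x\subseteq y$ and $|x|\le u$. Consequently, for large $u<v<w$,
$$\mathrm{cv}(w,u)\le\max\{\mathrm{cv}(w,v),\mathrm{cv}(v,u)\}.\tag{$*$}$$

**2.2 Claim.** *For every large $w_0$ there is a good $w\le w_0$.*

*Proof.* Suppose that $w$ is not good, as witnessed by $v$. For each large $u<v$ we have $\mathrm{cv}(v,u)<\mathrm{cv}(w,u)$. By $(*)$ this gives $\mathrm{cv}(v,u)<\mathrm{cv}(w,v)$.

If the claim fails, choose $w_{n+1}<w_n$ witnessing that $w_n$ is not good, for each $n<\omega$. Then $\mathrm{cv}(w_{n+1},w_{n+2})<\mathrm{cv}(w_n,w_{n+1})$ for all $n$. This is an infinite decreasing sequence of cardinals of $V[G]$. $\square_{2.2}$

For a good cardinal, the number of requirements in the next construction is at most the number of steps for which it can be continued.

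**2.3 Main Claim.** *Let $r\in\mathbb R$ with $w=|r|$ good, and let $\theta\in\Theta$ with $\theta^{++}\le w$. There are pairwise disjoint sets $E^{r,\theta}_\eta\subseteq r^*$, for $\eta<\tau$, such that:*

$\circledast$ *if $s\in\mathbb R$, $s\subseteq r$, $|s|\ge\theta^{++}$ and $\eta<\tau$, then $s$ has an extension $t\in\mathbb R$ with $t^*\subseteq E^{r,\theta}_\eta$.*

*Proof.* As $w$ is good, there is a large $u<\theta$ with
$$\mathrm{cv}(w,u)\le\sigma:=\mathrm{cv}(\theta,u).$$
In $N$, let $\mathcal C=\mathcal C(r,\theta)$. Since $|\mathcal C|\le w$, there are $F_\alpha\in N$, for $\alpha<\sigma$, such that $|F_\alpha|\le u$ and $\mathcal C^*=\bigcup_{\alpha<\sigma}F_\alpha^*$.

For each $\alpha$ separately, apply 1.4(3) in $N$ to $F_\alpha$, obtaining $D_\alpha\in N$. Still in $N$, put
$$X_\alpha(\xi)=\bigcup\{D_\alpha(\xi,\eta,C):\eta<u,\ C\in F_\alpha\}\qquad(\xi<\theta).$$
For fixed $\alpha$, these sets are pairwise disjoint and have size $\le u$.

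By induction on $\alpha<\sigma$ we choose $\xi_\alpha\in\theta^*$ such that $X_\alpha(\xi_\alpha)$ is disjoint from $X_\beta(\xi_\beta)$ for every $\beta<\alpha$.

[Why is this possible? For $\beta<\alpha$, the set
$$Y_\beta=\{\xi<\theta:X_\alpha(\xi)\cap X_\beta(\xi_\beta)\ne\emptyset\}$$
belongs to $N$. It has size $\le u$, because the $X_\alpha(\xi)$ are pairwise disjoint and $|X_\beta(\xi_\beta)|\le u$. As $|\alpha|<\mathrm{cv}(\theta,u)$, the sets $Y_\beta^*$ do not cover $\theta^*$.]

By 1.7(3) we may use $u^*$ as the index set in place of $\tau$. For $\eta\in u^*$ let
$$E^{r,\theta}_\eta=\bigcup\{D_\alpha(\xi_\alpha,\eta,C)^*:\alpha<\sigma,\ C\in F^*_\alpha\}.$$
These sets are pairwise disjoint. Pieces with the same $\alpha$ are disjoint by the choice of $D_\alpha$, and pieces with different $\alpha$ by the choice of the $\xi_\alpha$.

Given $s$ and $\eta$, find $C\in\mathcal C^*$ with $C\subseteq s$, and $\alpha$ with $C\in F_\alpha^*$. Then $t=D_\alpha(\xi_\alpha,\eta,C)$ is a closed subset of $s$ of the large size $u$. So $t$ is as required. $\square_{2.3}$

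**2.4 Conclusion.** *In $V[G]$ we have $\mathbb R\equiv\mathrm{Levy}(\aleph_0,\lambda_*)$. Hence, in $V$,*
$$\mathbb Q_\mu\equiv\mathbb P_\kappa\times\mathrm{Levy}(\aleph_0,\lambda_*).$$

*Proof.* Let
$$\mathcal D=\bigcup_{\theta\in\Theta}\mathcal C(I,\theta)^*.$$
By 1.4(1) and 1.7, $\mathcal D$ is dense in $\mathbb R$ and has size $\le\tau$. By 1.4(3) and 1.7(2), each member of $\mathcal D$ has two disjoint extensions. So $\mathbb R$ is atomless.

Let $H\subseteq\mathbb R$ be generic over $V[G]$. A condition of size $\ge w$ has a closed initial segment of order type $w+1$. So by 2.2 there is $r\in H$ with $|r|$ good.

Any two members of $H$ intersect. Hence for each $\theta\in\Theta$ with $\theta^{++}\le|r|$ there is at most one $\eta<\tau$ such that $t^*\subseteq E^{r,\theta}_\eta$ for some $t\in H$. Call it $\eta(\theta)$ when it exists.

Let $\eta<\tau$, and let $s$ be any extension of $r$. Choose $\theta\in\Theta$ with $\theta^{++}\le|s|$. By 2.3, an extension of $s$ forces $\eta(\theta)=\eta$. So $\theta\mapsto\eta(\theta)$ maps a countable set onto $\tau$.

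By 1.1(3), $\mathbb R\equiv\mathrm{Levy}(\aleph_0,\tau)\cong\mathrm{Levy}(\aleph_0,\lambda_*)$. The last forcing is the same in $V$ and in $V[G]$, so 1.6 gives the product. $\square_{2.4}$

We return to $V$.

**2.5 Conclusion.** 1) *For infinite $\chi$ the following are equivalent:*

- (a) *$\mathbb Q_\mu$ has an antichain of size $\chi$;*
- (b) *$\mathbb Q_\mu$ forces $|\chi|=\aleph_0$;*
- (c) *$\chi\le\lambda_*$, or $\mathbb P_\kappa$ has an antichain of size $\chi$;*
- (d) *$\mathbb Q_\mu\equiv\mathbb Q_\mu\times\mathrm{Levy}(\aleph_0,\chi)$;*
- (e) *$\mathrm{Levy}(\aleph_0,\chi)\lessdot\mathbb Q_\mu$.*

2) *$\mathbb Q_\mu\equiv\mathrm{Levy}(\aleph_0,\lambda_*)$ iff $d(\mathbb P_\kappa)\le\lambda_*$.*

3) *If $d(\mathbb P_\kappa)>\lambda_*$, then $\mathbb Q_\mu$ is equivalent to some $\mathrm{Levy}(\aleph_0,\chi)$ iff $\mathbb P_\kappa$ has an antichain of size $d(\mathbb P_\kappa)$.*

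*Proof.* 1) Let $\sigma$ be least such that $\mathbb P_\kappa$ has the $\sigma$-c.c. It is regular by the Erdős–Tarski theorem. Put $\sigma'=\max\{\sigma,\lambda_*^+\}$, so that (c) says $\chi<\sigma'$.

Among any $\sigma'$ conditions of the product in 2.4, there are $\sigma'$ with the same second coordinate. So $\mathbb Q_\mu$ has the $\sigma'$-c.c., and each of (a), (b) implies (c).

If (c) holds, then $|\chi|\le|\lambda_*|$ in $V[G]$, by 1.1(1). In that model $\mathrm{Levy}(\aleph_0,\lambda_*)\times\mathrm{Levy}(\aleph_0,\chi)\equiv\mathrm{Levy}(\aleph_0,\lambda_*)$ by 1.1(3), and this gives (d). Clearly (d) implies (e), and (e) implies (a) and (b).

2), 3) By 2.4, $d:=d(\mathbb Q_\mu)=\max\{d(\mathbb P_\kappa),\lambda_*\}$. So $\mathbb Q_\mu\equiv\mathrm{Levy}(\aleph_0,\chi)$, for infinite $\chi$, is possible only when $\chi=d$. By 1.1(3) it then holds iff $\mathbb Q_\mu$ makes $d$ countable. Now apply (1). $\square_{2.5}$

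The factor $\mathbb P_\kappa$ cannot be dropped.

**2.6 Claim.** *Assume GCH and add $\mu^{++}$ Cohen reals. In the extension, $\mathbb Q_\mu$ is not equivalent to any $\mathrm{Levy}(\aleph_0,\chi)$.*

*Proof.* By the c.c.c., the range of each function from $\kappa$ to $\mu$ is covered by a ground model member of $[\mu]^\kappa$. So $\lambda_*=\mu^+$.

Any $\mu^+$ members of $[\kappa]^\kappa$ lie in a model generated by $\mu^+$ of the Cohen reals. From $\kappa$ other coordinates we get a subset of $\kappa$ which is generic over that model for finite conditions. It is unbounded and includes no infinite set from that model, so it almost includes none of the given sets. Hence $d(\mathbb P_\kappa)\ge\mu^{++}$.

On the other hand $\mathbb P_\kappa$ has the $\kappa^{++}$-c.c., by the following argument of Baumgartner [Ba]. Suppose a condition forces $\langle\dot A_\alpha:\alpha<\kappa^{++}\rangle$ to be an antichain. By the c.c.c., for each pair of indices it forces a specific bound below $\kappa$ on the intersection. By the Erdős–Rado theorem in the ground model, one bound serves for all pairs from some set of $\kappa^+$ indices. This gives $\kappa^+$ pairwise disjoint nonempty subsets of $\kappa$, which is impossible.

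Now apply 2.5(3). $\square_{2.6}$

## §3 Larger Levy algebras

We turn to $\mathbb P_\mu\equiv\mathbb P_\kappa*\dot{\mathbb B}$. Let $K\subseteq\mathbb B$ be generic over $V[G]$. By 1.4(2) in $N$,
$$H=\{r\in\mathbb R:\mathrm{acc}(b)\subseteq r\text{ for some }b\in K\}$$
is $\mathbb R$-generic over $V[G]$.

**3.1 Definition.** 1) For $C$ in the dense set $\mathcal D$ of 2.4, define $f_C:I\to j(\mu)$ in $N$ as follows. If $x$ lies strictly between the $\zeta$-th and the $(\zeta+1)$-th members of $C$, let $f_C(x)=\zeta$. If there is no such $\zeta$, let $f_C(x)=0$. Put $\mathcal F=\{f_C:C\in\mathcal D\}$.

2) We say that $f$ *sends $b$ into $Z$* if, in $N$, $f$ is one-to-one on $b$ and $f[b]\subseteq Z$.

**3.2 Claim.** *The family $\mathcal F$ is countable in $V[G][H]$. For each $Z\in([\mu]^\mu)^V$, some $f\in\mathcal F$ sends some $b\in K$ into $j(Z)$.*

*Proof.* The first assertion holds by 2.4. Given $b\in\mathbb B$, choose $C\in\mathcal D$ with $C\subseteq\mathrm{acc}(b)$, of order type $\theta+1$ say. Then $f_C[b]\supseteq\theta$. The set $j(Z)\cap\theta$ includes $j(Z\cap\alpha)$ for each $\alpha<\mu$, so its size is large. A subset of $b$ which $f_C$ maps bijectively onto $j(Z)\cap\theta$ is therefore a condition. Now use genericity. $\square_{3.2}$

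**3.3 Remark.** If $|Z\cap Z'|<\mu$, then $|j(Z)\cap j(Z')|$ is not large, so the same $f$ cannot serve for both $Z$ and $Z'$ in 3.2. Hence $\mathbb P_\mu$ makes each of its antichains countable, as conjectured in [Sh 861, 0.2]. The conjecture of [BaSi95] is contained in 0.1, since $\lambda_*>\mu$.

To obtain a Levy generic from this enumeration, we must be able to prescribe one term after all earlier terms have been decided. The following colouring allows this.

**3.4 Claim.** *Let $\chi$ be regular in $V$, with $\kappa<\chi\le2^\mu$. In $V[G]$, the set $\{j(\alpha):\alpha<\chi\}$ is cofinal in $j(\chi)^*$. There is $\mathbf c:j(\chi)^*\to{}^{\omega>}\chi$ which takes every value on $W^*$ whenever $W\in N$ is an unbounded subset of $j(\chi)$.*

*Proof.* The first assertion holds because, in $V$, every function from $\kappa$ to $\chi$ is bounded. For $\xi\in j(\chi)^*$ let $\mathrm{st}(\xi)$ be the least $\delta<\chi$ with $\xi\le j(\delta)$.

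In $V$, split $\{\delta<\chi:\mathrm{cf}(\delta)=\kappa\}$ into stationary sets $S_t$, for $t\in{}^{\omega>}\chi$. Let $\mathbf c(\xi)=t$ if $\mathrm{st}(\xi)\in S_t$, and let $\mathbf c(\xi)$ be empty if there is no such $t$.

Let $W=[\langle W_i:i<\kappa\rangle]$, where without loss of generality each $W_i$ is unbounded in $\chi$, and fix $t$. In $V$, choose $\delta\in S_t$ with $\sup(W_i\cap\delta)=\delta$ for all $i<\kappa$. Choose $g(i)\in W_i\cap\delta$ so that $g$ tends to $\delta$. Then $[g]\in W^*$ and $\mathrm{st}([g])=\delta$. $\square_{3.4}$

**3.5 Main Claim.** *Let $\chi$ be regular and $\nu<\mu$. Suppose $\bar Z$ is a sequence of $\chi$ members of $[\mu]^\mu$ with pairwise intersections of size $\le\nu$. Then $\mathrm{Levy}(\aleph_0,\chi)\lessdot\mathbb P_\mu$.*

*Proof.* By 2.5(1) we may assume that $\chi>\lambda_*$ and that $\mathbb P_\kappa$ has the $\chi$-c.c. We work in $V[G]$, where $\chi$ is still regular and $\chi>\tau$. Write $j(\bar Z)=\langle Z_\xi:\xi<j(\chi)\rangle$. In $N$, any two of these sets intersect in a set of size $\le j(\nu)$.

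Fix $\mathbb R$-names $\dot f_n$, for $n<\omega$, which are forced to enumerate $\mathcal F$. We interpret them using $H$. Let $\dot\xi_n$ name the $\xi\in j(\chi)^*$ such that $\dot f_n$ sends some member of $K$ into $Z_\xi$, if there is one. There is at most one, since $j(\nu)$ is below every large cardinal. With $\mathbf c$ from 3.4, let
$$\dot z=\mathbf c(\dot\xi_0){}^\frown\mathbf c(\dot\xi_1){}^\frown\cdots,$$
omitting the undefined terms. We show that $\dot z$ is forced to be $\mathrm{Levy}(\aleph_0,\chi)$-generic over $V[G]$, which suffices.

Fix $b\in\mathbb B$ and a dense $\mathcal O\subseteq{}^{\omega>}\chi$. By 3.2, it is forced that each $j(\alpha)$, $\alpha<\chi$, is one of the $\dot\xi_n$. Since $\mathrm{cf}(\chi)>\aleph_0$, there is a least $n$ such that the possible values of $\dot\xi_n$ below $b$ are unbounded in $j(\chi)^*$. Choose $\delta<\chi$ such that $b$ forces $\dot\xi_\ell<j(\delta)$ whenever $\ell<n$ and $\dot\xi_\ell$ is defined.

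We claim that for each $\alpha<\chi$ there are $r\in\mathcal D$, $\theta\in\Theta$, $\nu'<\mu$ and $L\subseteq n$, where $r$ decides $\dot f_\ell=f_\ell$ for all $\ell\le n$, and there are $b'$ and $\langle\xi_\ell:\ell\in L\cup\{n\}\rangle$ with $\xi_n>j(\alpha)$, such that in $N$:

$\circledast$ (a) $b'\subseteq b$, $|b'|\ge\theta$ and $\mathrm{acc}(b')\subseteq r$;

$\phantom{\circledast}$ (b) $\xi_\ell<j(\delta)$ for $\ell\in L$, and $\xi_n<j(\chi)$;

$\phantom{\circledast}$ (c) $f_\ell$ sends $b'$ into $Z_{\xi_\ell}$ for $\ell\in L\cup\{n\}$;

$\phantom{\circledast}$ (d) $|f_\ell[b']\cap Z_\xi|\le j(\nu')$ for all $\ell\in n\setminus L$ and $\xi<j(\chi)$.

[Why? Start with an extension $b'$ of $b$ forcing a value of $\dot\xi_n$ above $j(\alpha)$. Choose $r\in\mathcal D$, $r\subseteq\mathrm{acc}(b')$, deciding $\dot f_0,\dots,\dot f_n$. By 1.4(2), shrink $b'$ so that $\mathrm{acc}(b')\subseteq r$.

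Now treat each $\ell\le n$ in turn. If some $|f_\ell[b']\cap Z_\xi|$ is large, shrink $b'$ so that $f_\ell$ sends it into $Z_\xi$, and put $\xi_\ell=\xi$. For $\ell=n$ this case must occur, with the value already forced. Otherwise, form in $N$ the supremum of the cardinals $|f_\ell[b']\cap Z_\xi|$. It is not large, since by 1.7(2) there is no least large cardinal. So it is at most $j(\nu')$ for some $\nu'<\mu$. At the end take the greatest of these finitely many bounds, and any $\theta\in\Theta$ with $\theta\le|b'|$.]

There are at most $\tau<\chi$ quadruples $(r,\theta,\nu',L)$. Fix one which serves for unboundedly many $\alpha$. With this choice, $\circledast$ is a first-order statement with finitely many parameters from $N$. So $N$ contains the set $Y$ of all tuples $\langle\xi_\ell:\ell\in L\cup\{n\}\rangle$ for which some $b'$ satisfies $\circledast$. The last coordinates of the members of $Y$ are unbounded in $j(\chi)$.

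In $N$, the cardinal $j(\chi)$ is regular, and by (b) there are fewer than $j(\chi)$ possibilities for the other coordinates. So we can fix $\langle\xi_\ell:\ell\in L\rangle$ such that the set $W\in N$ of those $\xi_n$ completing it to a member of $Y$ is unbounded.

Let $s$ be the concatenation of the $\mathbf c(\xi_\ell)$, $\ell\in L$, in increasing order of $\ell$. Choose $t$ with $s^\frown t\in\mathcal O$. By 3.4 there is $\xi_n\in W^*$ with $\mathbf c(\xi_n)=t$. Let $b'$ satisfy $\circledast$ for the resulting tuple.

By (a), $b'$ is an extension of $b$ which forces $r\in H$, and hence $\dot f_\ell=f_\ell$ for $\ell\le n$. By (c), it forces $\dot\xi_\ell=\xi_\ell$ for $\ell\in L\cup\{n\}$. By (d), it forces $\dot\xi_\ell$ to be undefined for $\ell\in n\setminus L$. So $b'$ forces that $s^\frown t$ is an initial segment of $\dot z$. $\square_{3.5}$

## §4 The regular uncountable case

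In [BaSi88] and [Sh 861, §2], a tree of sets is used to split a condition into $\kappa$ pieces, and an unbounded family of functions is then applied to the pieces. We build both steps into one tree. As in 3.5, this lets us decide all earlier terms before prescribing the next.

**4.1 Context.** $\kappa$ is regular uncountable and $\lambda>\kappa$ is regular. The sequence $\langle h_\gamma:\gamma<\lambda\rangle$ consists of nondecreasing functions in ${}^\kappa\kappa$, and is increasing and unbounded modulo bounded sets. For example, we may take $\lambda=\mathfrak b_\kappa$. "Small" means of size $<\kappa$, and $\subseteq^*$ is inclusion modulo small sets. For $\delta<\lambda$ of cofinality $\kappa$, fix an increasing cofinal $e_\delta:\kappa\to\delta$.

Since the $h_\gamma$ are nondecreasing:

$(*)_1$ if $a\in[\kappa]^\kappa$ and $g:a\to\kappa$, then for some $\gamma$ we have $g(i)<h_\gamma(i)$ for $\kappa$ many $i\in a$.

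Let $C_\gamma=\{\alpha<\kappa:h_\gamma[\alpha]\subseteq\alpha\}$. These clubs contain $0$ and are $\subseteq^*$-decreasing. Also:

$(*)_2$ no $A\in[\kappa]^\kappa$ satisfies $A\subseteq^*C_\gamma$ for all $\gamma$.

[Why? Otherwise $i\mapsto\min(A\setminus(i+1))$ would bound all the $h_\gamma$.]

**4.2 Definition.** 1) By induction on the length of $s\in{}^{\omega>}\lambda$ we define $B_s\subseteq\kappa$ and $\rho_s:B_s\to\kappa$. We write $s\gamma$ for $s^\frown\langle\gamma\rangle$. Start with $B_{\langle\rangle}=\kappa$ and $\rho_{\langle\rangle}=\mathrm{id}$.

If $s=t\delta$ with $\mathrm{cf}(\delta)=\kappa$, let $i_s(x)$ be the least $i$ with $x\in B_{t\,e_\delta(i)}$. Let $B^1_s$ be the set of $x\in B_s$ for which $i_s(x)$ exists and is less than $\rho_s(x)$. For other $s$, let $B^1_s=\emptyset$. Put $B^0_s=B_s\setminus B^1_s$ and
$$B_{s\gamma}=\{x\in B^1_s:\rho_s(x)<h_\gamma(i_s(x))\}\cup\{x\in B^0_s:\rho_s(x)\notin C_\gamma\}.$$
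Let $\rho_{s\gamma}(x)$ be $i_s(x)$ on the first part, and $\max(C_\gamma\cap\rho_s(x))$ on the second.

2) A condition $q\in\mathbb P_\kappa$ *decides* $s$ if, for each nonempty initial segment $t\gamma$ of $s$ (including $s$), we have $q\subseteq^*B_{t\gamma}$, and $q\cap B_{t\beta}$ is small for all $\beta<\gamma$.

3) If $q$ decides $s$, let $W(q,s)$ be the set of $\gamma$ such that some subset of $q$ decides $s\gamma$.

By induction, each $\rho_s$ has small fibres. It follows that $\langle B_{s\gamma}:\gamma<\lambda\rangle$ is $\subseteq^*$-increasing. Also $\rho_{s\gamma}(x)<\rho_s(x)$ for $x\in B_{s\gamma}$.

**4.3 Claim.** 1) *If $q$ decides $s$, then $W(q,s)\ne\emptyset$.*

2) *Every $p\in\mathbb P_\kappa$ has a subset $q$ deciding some $s$ with $|W(q,s)|\ge\kappa$.*

3) *For such $q$ and $s$ there are $\delta<\lambda$ and a club $E\subseteq\lambda$ such that, for each $\gamma\in E$ of cofinality $\kappa$, some subset of $q$ decides $s\delta\gamma$.*

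*Proof.* 1) It suffices to find $\gamma$ with $|q\cap B_{s\gamma}|=\kappa$, since for the least such $\gamma$ this intersection decides $s\gamma$. If $|q\cap B^0_s|=\kappa$, apply $(*)_2$ to $\rho_s[q\cap B^0_s]$. Otherwise $|q\cap B^1_s|=\kappa$. As $q$ decides $s$, the function $i_s$ has small fibres on this set, so its range $a$ there is unbounded. For $i\in a$ choose $x_i\in q\cap B^1_s$ with $i_s(x_i)=i$. Apply $(*)_1$ to $i\mapsto\rho_s(x_i)$.

2) Suppose not. Let $p_{\langle\rangle}=p$. Given $p_s\subseteq B_s$ deciding $s$, the set $W=W(p_s,s)$ is small. For $\gamma\in W$ put
$$p_{s\gamma}=(p_s\cap B_{s\gamma})\setminus\bigcup\{B_{s\beta}:\beta\in W\cap\gamma\}.$$
This set almost includes a witness for $\gamma\in W$, so it has size $\kappa$. It decides $s\gamma$, because the least $\beta$ with $|p_{s\gamma}\cap B_{s\beta}|=\kappa$ is in $W$ and hence equals $\gamma$. By (1), $p_s\setminus\bigcup_{\gamma\in W}p_{s\gamma}$ is small.

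Fewer than $\kappa$ sets $p_s$ have been defined. So some $x\in p$ avoids all these small remainders. Then $x\in p_s$ for all $s$ along an infinite branch. The ordinals $\rho_s(x)$ strictly decrease along this branch, a contradiction.

3) Let $\delta$ be the supremum of the first $\kappa$ members of $W(q,s)$, and let $t=s\delta$. Put
$$q_i=\{x\in q\cap B^1_t:i_t(x)=i\},\qquad a=\{i<\kappa:|q_i|=\kappa\}.$$
Then $a$ is unbounded.

[Why? Given $i_0$, take $\beta\in W(q,s)$ and $i_1$ with $e_\delta(i_0)<\beta\le e_\delta(i_1)$. Take a subset of $q$ deciding $s\beta$. All but a small number of its points lie in $B_t$ and satisfy $i_0<i_t(x)\le i_1$. So $\kappa$ of them have the same value $i$. All but a small number of these satisfy $\rho_t(x)>i$. Hence $i\in a$.]

For $\beta<\lambda$ and $i\in a$, choose $x^\beta_i\in q_i$ with $\rho_t(x^\beta_i)\ge h_\beta(i)$. By $(*)_1$ there is $\beta'<\lambda$ with $\rho_t(x^\beta_i)<h_{\beta'}(i)$ for $\kappa$ many $i\in a$. Let $E$ be the club of ordinals closed under $\beta\mapsto\beta'$.

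Let $\gamma\in E$ have cofinality $\kappa$, and write $\beta_\zeta=e_\gamma(\zeta)$. Since $\beta'_\zeta<\gamma$, we can choose increasing $i_\zeta\in a$, for $\zeta<\kappa$, such that $x_\zeta=x^{\beta_\zeta}_{i_\zeta}$ satisfies
$$h_{\beta_\varepsilon}(i_\zeta)\le\rho_t(x_\zeta)<h_\gamma(i_\zeta)\qquad\text{for all }\varepsilon\le\zeta.$$
The set $\{x_\zeta:\zeta<\kappa\}$ has size $\kappa$ and is included in $q\cap B_{t\gamma}$. It meets $B_{t\beta_\varepsilon}$ only at points with $\zeta<\varepsilon$. It meets $B_{s\,e_\delta(i)}$ only at points with $i_\zeta\le i$. So it decides $t\gamma$. $\square_{4.3}$

**4.4 Conclusion.** $\mathrm{Levy}(\aleph_0,\lambda)\lessdot\mathbb P_\kappa$.

*Proof.* Conditions deciding different sequences of the same length are incompatible. So by 4.3(1) a generic filter determines a branch $\langle\gamma_n:n<\omega\rangle$. Fix $\mathbf c:\lambda\to{}^{\omega>}\lambda$ taking each value on a stationary set of ordinals of cofinality $\kappa$. Let $z=\mathbf c(\gamma_0){}^\frown\mathbf c(\gamma_1){}^\frown\cdots$.

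Given $p$ and a dense $\mathcal O\subseteq{}^{\omega>}\lambda$, take $q,s,\delta,E$ from 4.3. Let $y$ be the concatenation of the colours of the entries of $s\delta$. Choose $\gamma\in E$ of cofinality $\kappa$ with $y^\frown\mathbf c(\gamma)\in\mathcal O$. A subset of $q$ deciding $s\delta\gamma$ forces $y^\frown\mathbf c(\gamma)$ to be an initial segment of $z$. So $z$ is generic. $\square_{4.4}$

**4.5 Question.** Let $\mathrm{cf}(\mu)>\aleph_0$ and suppose that $\mathbb P_\mu$ has an antichain of size $\chi$. Must $\mathrm{Levy}(\aleph_0,\chi)\lessdot\mathbb P_\mu$?

The proof of 3.5 does not answer this. Without the uniform bound $\nu$, two members of $j(\bar Z)$ may have an intersection of large size, and the names $\dot\xi_n$ need not be well defined.
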